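\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kCenter}{$k$-\textsc{Center}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MDS}{MDS}
\DeclareMathOperator{\Greedy}{Greedy}

\title{Simpler Fully Scalable MPC Algorithms for Euclidean $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Gao, Ghaffari and Jiang proved that low-dimensional Euclidean $k$-center has a fully scalable, constant-round $(2+\eps)$-approximation in the Massively Parallel Computation (MPC) model. We give a short proof of this theorem that assumes only the standard sorting and aggregation primitives. In place of their geometric hashing, we order the points by the least residue modulo $d+1$ that their rounded coordinates miss. In this order, each decision of the greedy algorithm depends only on nearby points.

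We also give short proofs of their other two theorems: a $(1+\eps)$-approximation with $(1+\eps)k$ centers in low dimension, and an $O(\log n/\log\log n)$-approximation in any dimension. Repeating one step of the last proof improves its ratio to $O(\log^{\delta}n)$ for every fixed $\delta>0$.
\end{abstract}

\section{Introduction}

\paragraph{Clustering and the \kCenter{} problem.}
An instance of Euclidean \kCenter{} consists of $n$ points $P\subset\RR^d$ and an integer $k\ge1$. A solution is a set $C\subset\RR^d$ of at most $k$ centers, and its cost is
\[
  \cost(P,C):=\max_{p\in P}\dist(p,C),
\]
where $\dist$ is Euclidean distance. We write $\OPT$ for the least possible cost.

\paragraph{The MPC model and full scalability.}
In the MPC model~\cite{KSV10}, the input and output are spread over machines with $s$ words of memory each. In one round, a machine computes freely on its own data and then sends and receives $O(s)$ words. An algorithm is \emph{fully scalable} if it allows $s=n^\sigma$ for every constant $\sigma\in(0,1)$. For clustering this is demanding, because a machine may be too small to hold even the $k$ centers.

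\paragraph{Prior work.}
The first fully scalable algorithms for \kCenter{}~\cite{BEFM21,CCM23} worked in constant dimension, opened more than $k$ centers, and had super-constant ratio and round complexity. Czumaj, Gao, Ghaffari and Jiang~\cite{CGGJ25} then obtained ratio $2+\eps$ with $k$ centers in constantly many rounds, along with a bi-criteria result and a result for high dimension. All three of their proofs use geometric hash functions from~\cite{CFJKVY22}. Recent work still lists these bounds as the best known~\cite{CJJLW26}, and we know of no other proof of them.

\subsection{Our Results}

We reprove Theorems 1.1--1.3 of~\cite{CGGJ25} with the same guarantees, and we keep their numbering.

\paragraph{Low-dimensional regime.}
The first statement is the main theorem. The constants in the requirement on $s$ are sufficiently large absolute constants.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $s\ge(\Omega(d/\eps))^{\Omega(d)}\poly\log n$. For any $k\ge1$ and any $n$ points in $\RR^d$, an MPC algorithm finds at most $k$ centers of cost at most $(2+\eps)\OPT$, with probability at least $1-1/n$. It takes $O(\log_s n)$ rounds and $n\cdot(O(d/\eps))^{O(d)}\poly\log n$ total memory.
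\end{theorem}

\begin{theorem}\label{thm:bi}
With the assumptions, resources and success probability of Theorem~\ref{thm:main}, an MPC algorithm finds at most $(1+\eps)k$ centers of cost at most $(1+\eps)\OPT$.
\end{theorem}

\paragraph{High-dimensional regime.}
Here the memory depends only polynomially on $d$.

\begin{theorem}\label{thm:high}
Let $\eps\in(0,1)$ and $s\ge\poly(d\log n)$. For any $k\ge1$ and any $n$ points in $\RR^d$, an MPC algorithm finds at most $k$ centers of cost $O(\eps^{-1}\log n/\log\log n)\OPT$, with probability at least $1-1/n$. It takes $O(\log_s n)$ rounds and $n^{1+\eps}\poly(d\log n)$ total memory.
\end{theorem}

The same lemmas give the following improvement, which appears to be new.

\begin{theorem}\label{thm:better}
For fixed $\eps,\delta\in(0,1)$, Theorem~\ref{thm:high} holds with cost $O(\log^{\delta}n)\OPT$. The implied constants now depend on $\eps$ and $\delta$.
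\end{theorem}

\subsection{Technical Overview}

\paragraph{Reductions to RS and MDS.}
We keep the outline of~\cite{CGGJ25}. The problem is reduced to finding ruling sets (RS), as in~\cite{HS86}, or near-minimum dominating sets (MDS). The ideas of estimating $\OPT$ by a random projection, rounding to a grid, and simulating a greedy algorithm locally also come from~\cite{CGGJ25}. What we replace is the geometric and probabilistic core of each proof. Theorem~\ref{thm:main} needs only Sections~\ref{sec:prelim}--\ref{sec:rs} and~\ref{sec:kcenter}.

\paragraph{RS in low dimension.}
The difficulty is to make every greedy decision depend only on points within $\poly(d)$ times the distance threshold. The proof in~\cite{CGGJ25} carves $\RR^d$ into neighborhoods of the faces of a cubical grid, with a different thickness for each dimension of face. It imports from~\cite{CFJKVY22} the fact that the pieces form $d+1$ separated families, and then couples a sequential and a localized algorithm over those pieces.

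We need no pieces and no separation lemma. One formula defines an order on $\RR^d$, and a one-dimensional argument bounds how far a dependency can reach (Lemma~\ref{lem:chain}). Each machine then runs the ordinary greedy algorithm in a cube and reports the answer for its middle cell. The formula rests on the pigeonhole argument behind Chan's $d+1$ diagonally shifted grids~\cite{Chan98}. Tracking greedy dependencies along descending chains is familiar from Nguyen and Onak~\cite{NO08}.

\paragraph{MDS in low dimension.}
The authors of~\cite{CGGJ25} set aside shifted cubes because one center can be close to $2^d$ of them, and they prove a further property of their hash instead. On average, however, a center is close to at most $1+\eps$ cubes, once their side is a suitable $O(d/\eps)$ multiple of the threshold. So the original shifting method of Hochbaum and Maass~\cite{HM85} suffices.

\paragraph{RS in high dimension.}
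The proof in~\cite{CGGJ25} combines dimension reduction, consistent hashing, a geometric aggregation theorem, and a detailed analysis of the random paths created by one round of Luby's algorithm~\cite{Luby86}. We run $O(\log^2n)$ independent copies of that round side by side. Ball growing, as in~\cite{Awe85}, shows that every vertex is near a winner of some copy. We then remove conflicts between copies by comparing their indices digit by digit, a variant of the technique of~\cite{AGLP89,SEW13}. This works in every graph. Geometry enters only through the locality-sensitive hashing of~\cite{IM98,DIIM04}, whose short analysis we include.

\subsection{Related Work}

Processing the tiles of a colored tiling in order is a known approach to local algorithms on unit disk graphs~\cite{CDF08}. Parallel random orders were used for graph coloring by Kuhn~\cite{Kuhn09}. The iteration behind Theorem~\ref{thm:better} resembles the repeated sparsification in~\cite{GV07,BEPS16}, with the number of colors in the role of the degree. Locality-sensitive hashing has been applied to parallel clustering in~\cite{BW18,CKP26}. For recent progress on $k$-median and $k$-means see~\cite{CJJLW26}, and for consistent hashing in doubling metrics see~\cite{BFOSS26}.

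\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$, and $\floor{x}\in\ZZ^d$ for the coordinatewise floor of $x\in\RR^d$. We assume that $n$ exceeds a suitable constant, since otherwise one machine solves the instance exactly. As in~\cite{CGGJ25}, a word can hold a real number, and machines can sample uniform and Gaussian variables. A standard Gaussian $Z$ has density below $1/2$ and $\mathbb{E}|Z|\le1$, so for every $\theta>0$,
\begin{equation}\label{eq:gauss}
  \Pr[|Z|<\theta]\le\theta
  \qquad\text{and}\qquad
  \Pr[|Z|>1/\theta]\le\theta .
\end{equation}
For a standard Gaussian vector $g\in\RR^d$, the product $\langle g,x-y\rangle$ is distributed as $\dist(x,y)Z$.

\paragraph{Ruling sets and dominating sets.}
A set $S\subset\RR^d$ is an \emph{$\alpha$-dominating set} ($\alpha$-DS) for $P$ if $\cost(P,S)\le\alpha$. We write $\MDS_\alpha(P)$ for a smallest one. A \emph{$(\tau,\alpha)$-ruling set} ($(\tau,\alpha)$-RS) is an $\alpha$-DS $S\subseteq P$ whose pairwise distances exceed $\tau$.

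\paragraph{Standard MPC primitives.}
Our only imported results are the usual consequences of MPC sorting and prefix sums.

\begin{fact}[see \cite{GSZ11}]\label{fact:mpc}
For $N$ records of $w$ words and $s\ge\poly(w\log N)$, each of the following takes $O(\lceil\log_sN\rceil)$ rounds and $Nw\poly\log N$ total memory:
\begin{enumerate}
\item creating the records as numbered copies of fewer records;
\item sorting them, so that each learns its rank and its successor;
\item grouping them by a key, and telling each the sum, minimum or first value of a field in its group;
\item moving each group to a single machine, if no group exceeds $s/2$ words.
\end{enumerate}
\end{fact}

We always have $N\le(ns)^{O(1)}$, so each use takes $O(\log_sn)$ rounds. Several computations are run in parallel by adding the index of the computation to every key.

\section{Geometric Ordering}\label{sec:order}

Define the \emph{color} of $x\in\RR^d$ by
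\[
  \chi(x):=\min\bigl\{j\in\{0,\dots,d\}:\ \floor{x_i}\not\equiv j \pmod{d+1}\ \text{ for all } i\bigr\}.
\]
It exists because $d$ coordinates cannot occupy all $d+1$ residues. Let $\prec$ order $\RR^d$ by color, with ties broken lexicographically. A \emph{descending chain} is a finite sequence of points that decreases under $\prec$ and in which consecutive points are at distance at most $1$.

\begin{lemma}\label{lem:chain}
If a descending chain leads from $x$ to $y$, then $\|\floor{x}-\floor{y}\|_\infty\le D:=d(d+1)$.
\end{lemma}

\begin{proof}
Colors never increase along the chain, so it splits into at most $d+1$ runs of constant color. Fix a coordinate and follow its floor, an integer that changes by at most $1$ per step. During a run of color $j$, this integer is never congruent to $j$ modulo $d+1$. It is therefore trapped among $d$ consecutive values, and its net change over the run is at most $d-1$. Adding the at most $d$ steps between runs gives a total change of at most $(d+1)(d-1)+d\le D$.
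\end{proof}

\section{MPC Algorithms for RS in Low Dimension}\label{sec:rs}

\begin{lemma}\label{lem:rs}
Given $\tau>0$ and $\eps\in(0,1)$, a $(\tau,(1+\eps)\tau)$-RS for $P$ can be computed deterministically within the round and memory bounds of Theorem~\ref{thm:main}.
\end{lemma}

Rescale so that $\tau=1$, and let $m:=\lceil\sqrt d/\eps\rceil$. Form $Q\subseteq P$ by keeping one point from each nonempty half-open cube of the grid $\frac1m\ZZ^d$. These cubes have diameter at most $\eps$, so
\begin{equation}\label{eq:round}
  \text{every $1$-DS for $Q$ is a $(1+\eps)$-DS for $P$.}
\end{equation}
For a positive integer $M$, the \emph{windows} of side $M$ are the sets
\[
  Q_a:=Q\cap\bigl(a+[0,M)^d\bigr),\qquad a\in\ZZ^d .
\]

\begin{lemma}\label{lem:window}
If $M\le5d^2/\eps$, then every nonempty window can be placed on a single machine, all at once, within the round and memory bounds of Theorem~\ref{thm:main}.
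\end{lemma}

\begin{proof}
Use Fact~\ref{fact:mpc}. To obtain $Q$, group the points $x\in P$ by $\floor{mx}$ and keep the first of each group. Each point of $Q$ lies in $M^d$ windows. Make one copy for each, and group the copies by window. There are at most $nM^d$ copies, and a window has at most $(Mm)^d=(O(d/\eps))^{O(d)}$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
For a finite set $X$, scan its points in increasing order $\prec$, and accept a point unless a previously accepted point is within distance $1$. Call the accepted set $\Greedy(X)$. Then $\Greedy(Q)$ is a $(1,1)$-RS for $Q$, and by~\eqref{eq:round} it is a $(1,1+\eps)$-RS for $P$.

To compute it, apply Lemma~\ref{lem:window} with $M=2D+1\le5d^2$. The machine holding $Q_a$ outputs the points $x\in\Greedy(Q_a)$ that lie in its middle cell, meaning $\floor{x}=a+(D,\dots,D)$.

Fix $x\in Q$, and let $Q_a$ be the unique window with $x$ in its middle cell. Let $U$ consist of $x$ and all points reachable from $x$ by descending chains in $Q$. Lemma~\ref{lem:chain} gives $U\subseteq Q_a$. The decision on a point of $U$ depends only on the decisions on earlier points within distance $1$, and these points are again in $U$. By induction along $\prec$, the sets $\Greedy(Q_a)$ and $\Greedy(Q)$ agree on $U$, and in particular on $x$. So the output is exactly $\Greedy(Q)$.
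\end{proof}

\section{MPC Algorithms for Approximate MDS in Low Dimension}\label{sec:mds}

\begin{lemma}\label{lem:mds}
Given $\tau>0$ and $\eps\in(0,1)$, a $(1+\eps)\tau$-DS for $P$ of size at most $(1+\eps)|\MDS_\tau(P)|$ can be computed deterministically within the round and memory bounds of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$, and apply Lemma~\ref{lem:window} with $M=\lceil4d/\eps\rceil$. The machine holding $Q_a$ finds $S_a:=\MDS_1(Q_a)$ by trying all partitions of $Q_a$. Empty windows have $S_a=\emptyset$. Using Fact~\ref{fact:mpc}, find the residue class $v\in(\ZZ/M\ZZ)^d$ that minimizes $\sum_{a\equiv v}|S_a|$, and output $\bigcup_{a\equiv v}S_a$. The windows of one class partition $Q$, so by~\eqref{eq:round} the output is a $(1+\eps)$-DS for $P$.

Let $C:=\MDS_1(P)$. The centers $c\in C$ whose unit ball meets $a+[0,M)^d$ form a $1$-DS for $Q_a$, so there are at least $|S_a|$ of them. Such a center satisfies $c_i-1-M<a_i\le c_i+1$ for every $i$. Hence each $c$ is counted for at most $(M+2)^d$ values of $a$, and $\sum_a|S_a|\le(M+2)^d|C|$. The best of the $M^d$ classes therefore has total size at most
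\[
  (1+2/M)^d|C|\le e^{\eps/2}|C|\le(1+\eps)|C|. \qedhere
\]
\end{proof}

\section{MPC Algorithms for RS in High Dimension}\label{sec:high}

\begin{lemma}\label{lem:high}
Given $\tau>0$ and $\eps\in(0,1)$, a $(\tau,O(\eps^{-1}\log n/\log\log n)\tau)$-RS for $P$ can be computed with probability $1-O(n^{-3})$, within the round and memory bounds of Theorem~\ref{thm:high}.
\end{lemma}

We first pass to a graph. In a \emph{query} to a graph, each vertex supplies a value and learns the minimum over itself and its neighbors. To query an induced subgraph, let the other vertices supply $\infty$.

\begin{lemma}\label{lem:lsh}
There is a random graph $G$ on $P$ that, with probability at least $1-n^{-3}$, joins all pairs at distance at most $\tau$ and no pair at distance more than $32\tau/\eps$. Setting up $G$, and answering one query to it, fit within the round and memory bounds of Theorem~\ref{thm:high}.
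\end{lemma}

\begin{proof}
Let $\rho:=16\tau/\eps$ and $f(x):=\floor{\langle g,x\rangle/\rho+u}$, where $g$ is a standard Gaussian vector and $u$ is independent and uniform in $[0,1)$. If $\dist(x,y)\le\tau$, then
\[
  \Pr[f(x)\ne f(y)]\le\mathbb{E}|\langle g,x-y\rangle|/\rho\le\eps/16 .
\]
If $\dist(x,y)>2\rho$, then $\Pr[f(x)=f(y)]\le\Pr[|Z|<1/2]\le1/2$.

A \emph{table} puts the points into buckets according to the values of $h:=\lceil7\log n\rceil\le8\log n$ independent copies of $f$. A near pair shares a bucket with probability at least $(1-\eps/16)^h\ge2^{-\eps h/8}\ge n^{-\eps}$. A far pair does so with probability at most $n^{-7}$. Take $L:=\lceil5n^\eps\ln n\rceil\le n^2$ independent tables, and join two points if they share a bucket in some table. Each pair violates the claim with probability at most $n^{-5}$, and a union bound applies.

In MPC, keep one record for each point and table. The first record of a table draws its $h$ functions and shares them with the rest by Fact~\ref{fact:mpc}. To answer a query, take the minimum in each bucket, and then the minimum over the $L$ buckets of each point.
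\end{proof}

The next two lemmas hold for any graph $H$ with at most $n$ vertices. A coloring is \emph{proper} if adjacent vertices have different colors.

\begin{lemma}\label{lem:trials}
Suppose that $H$ is properly colored with at most $K$ colors. Let $q>1$ and $K':=\lceil4q\ln n\rceil$. With probability at least $1-n^{-3}$, a batch of $K'$ parallel queries yields a vertex set $W$ and a proper $K'$-coloring of $H[W]$, such that every vertex is within $\log_qK$ hops of $W$.
\end{lemma}

\begin{proof}
Run $K'$ independent trials. In a trial, each color draws an independent uniform label in $[0,1]$, and vertices inherit the labels of their colors. A vertex \emph{wins} if no neighbor has a smaller label. Let $W$ be the set of vertices that win some trial, each colored by the first trial it wins. Almost surely adjacent vertices never win the same trial, so this coloring is proper.

Fix a vertex $v$, and let $B_r$ be the set of old colors that occur within $r$ hops of $v$. Since $1\le|B_r|\le K$ for all $r$, some integer $0\le r\le\log_qK$ satisfies $|B_{r+1}|\le q|B_r|$. In each trial, with probability at least $1/q$, the smallest label in $B_{r+1}$ belongs to a color of $B_r$. A vertex of that color within $r$ hops of $v$ then wins, because all its neighbors have colors in $B_{r+1}$. This fails in every trial with probability at most $e^{-K'/q}\le n^{-4}$. Take a union bound over $v$.
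\end{proof}

\begin{lemma}\label{lem:digits}
Suppose that $H$ is properly colored from $\{0,\dots,b^t-1\}$, for integers $b\ge2$ and $t\ge1$. Then $t$ successive queries yield an independent set that is within $tb$ hops of every vertex.
\end{lemma}

\begin{proof}
Write the colors in base $b$. In pass $j=1,\dots,t$, simultaneously delete every remaining vertex that has a remaining neighbor with a smaller $j$-th digit. Starting from a deleted vertex, keep moving to such a neighbor. The digit drops at each move, so we reach a survivor of this pass in fewer than $b$ hops. Adjacent survivors of pass $j$ have equal $j$-th digits. After all passes, adjacent survivors would have equal colors, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Give the vertices of $G$ distinct colors, and apply Lemma~\ref{lem:trials} with $K=n$ and $q=\log n$. This leaves $K'=O(\log^2n)$ colors. Apply Lemma~\ref{lem:digits} to $G[W]$ with $t=3$ and $b=\lceil (K')^{1/3}\rceil$. The result is independent in $G$, and every vertex reaches it within
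\[
  \log n/\log\log n+O(\log^{2/3}n)=O(\log n/\log\log n)
\]
hops. By Lemma~\ref{lem:lsh}, it is the required ruling set, except with probability $2n^{-3}$. We used four batches of $O(\log^2n)$ queries. Sharing a label within a color and finding the first trial won are instances of Fact~\ref{fact:mpc}.
\end{proof}

\subsection{A Smaller Dominating Radius}

This subsection is needed only for Theorem~\ref{thm:better}.

\begin{lemma}\label{lem:better}
For fixed $\eps,\delta\in(0,1)$, Lemma~\ref{lem:high} holds with a $(\tau,O(\log^\delta n)\tau)$-RS.
\end{lemma}

\begin{proof}
Build $G$ with $\eps/2$ in place of $\eps$. Put $t:=\lceil1/\delta\rceil$, $b:=\lceil\log^{1/t}n\rceil\ge2$, $\lambda:=5\ln n$ and $K_j:=\lambda^2n^{1/b^j}$. We start with at most $K_0$ colors. Given at most $K_j$ colors, Lemma~\ref{lem:trials} with $q=K_j^{1/b}$ costs $b$ hops and leaves at most $\lambda q\le K_{j+1}$ colors. After $t$ applications, the number of colors is at most $K_t\le2\lambda^2\le\log^3n\le b^{3t}$. Lemma~\ref{lem:digits} then gives an independent set at the cost of $3tb$ more hops. In total we have $4tb=O(\log^\delta n)$ hops and $4t$ batches of queries. Each batch has at most $K_1\le n^{\eps/2}$ queries for large $n$.
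\end{proof}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:better}: MPC Algorithms for \texorpdfstring{\kCenter}{k-Center}}\label{sec:kcenter}

\paragraph{Algorithm.}
Remove duplicate points, keeping $n$ as an upper bound on $|P|$. If at most $k$ points remain, return them. Otherwise $\OPT>0$, and Lemma~\ref{lem:coarse} below gives a number $E$ with $E\le\OPT\le2n^9E$. Let $\eta:=\eps/6$ in low dimension and $\eta:=1$ in high dimension. Consider the $O(\eta^{-1}\log n)$ thresholds
\[
  \tau=(1+\eta)^iE,\qquad 0\le i\le\lceil\log_{1+\eta}(2n^9)\rceil .
\]
One of them lies in $[\OPT,(1+\eta)\OPT]$. For all thresholds in parallel, compute a set $S_\tau$ as follows.
\begin{itemize}
\item For Theorem~\ref{thm:main}, use Lemma~\ref{lem:rs} with parameters $2\tau$ and $\eta$.
\item For Theorem~\ref{thm:bi}, use Lemma~\ref{lem:mds} with parameters $\tau$ and $\eta$.
\item For Theorem~\ref{thm:high} or~\ref{thm:better}, use Lemma~\ref{lem:high} or~\ref{lem:better} with parameters $2\tau$ and $\eps$.
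\end{itemize}
Return $S_\tau$ for the smallest $\tau$ such that $|S_\tau|\le k$. For Theorem~\ref{thm:bi}, the test is $|S_\tau|\le(1+\eps)k$.

\paragraph{Error analysis.}
Every threshold $\tau\ge\OPT$ passes the test. Indeed, points more than $2\tau$ apart cannot share an optimal center, so the ruling sets have at most $k$ points. For Theorem~\ref{thm:bi}, the optimal centers form a $\tau$-DS, so $|S_\tau|\le(1+\eta)k$.

The chosen threshold is thus at most $(1+\eta)\OPT$. The ratio is at most $2(1+\eta)^2\le2+\eps$ for Theorem~\ref{thm:main}, and at most $(1+\eta)^2\le1+\eps$ for Theorem~\ref{thm:bi}. It is $O(\eps^{-1}\log n/\log\log n)$ for Theorem~\ref{thm:high}, and $O(\log^\delta n)$ for Theorem~\ref{thm:better}. The failure probability is at most $n^{-2}$ in low dimension, and at most $n^{-2}+O(n^{-3}\log n)\le1/n$ in high dimension.

\paragraph{Round and space complexity.}
The parallel runs take $O(\log_sn)$ rounds, as does selecting the output by Fact~\ref{fact:mpc}. They multiply the total memory by $O(\eta^{-1}\log n)$, which the stated bounds absorb. \qed

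\subsection{A Coarse Estimate of the Optimal Value}

The following estimator is that of~\cite{CGGJ25}, with a shorter analysis.

\begin{lemma}\label{lem:coarse}
Let $k<|P|\le n$ and $s\ge\poly(d\log n)$. In $O(\log_sn)$ rounds and $n\poly(d\log n)$ total memory, one can compute $E$ such that $E\le\OPT\le2n^9E$ with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Draw a standard Gaussian vector $g$ and sort the values $\langle g,x\rangle$ for $x\in P$. Let $\gamma$ be the $k$-th largest gap between consecutive values, and return $E:=\gamma/(2n^4)$. All of this is covered by Fact~\ref{fact:mpc}. By~\eqref{eq:gauss} and a union bound over at most $n^2/2$ pairs, with probability at least $1-n^{-2}$,
\[
  n^{-4}\dist(x,y)\le|\langle g,x-y\rangle|\le n^4\dist(x,y)\qquad\text{for all }x,y\in P .
\]
Cut the sorted list at its $k$ largest gaps and pick a point from each piece. These $k+1$ points are pairwise at least $\gamma/n^4$ apart, and two of them share an optimal center. Hence $\OPT\ge E$. Now cut at only the $k-1$ largest gaps. Each of the $k$ pieces spans at most $n\gamma$ on the line, so it has diameter at most $n^5\gamma$ in $\RR^d$. Hence $\OPT\le n^5\gamma=2n^9E$.
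\end{proof}

\end{document}
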